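\documentclass[letterpaper,journal,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
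\DeclareMathOperator{\Sc}{Sc}

\begin{document}
\title{From Horn Inequalities to Matrix-Valued Data Processing
and Horn's Problem for Geometric Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn inequalities decide when a matrix is dominated by a convex combination of
unitary conjugates of other matrices, and a recent lifting principle derives them
from scalar inequalities on compressions [Zhou, 2026]. We prove a lifting principle
in which the convex combination is replaced by a general positive map, and whose
hypothesis is necessary as well as sufficient. The proof uses shorted operators and
a Perron--Frobenius alternative in place of Schubert calculus. We then strengthen all
three families of inequalities treated by Zhou. First, the unitary-orbit Jensen
inequality holds for every convex function and every conditional expectation.
Second, the $\alpha$-$z$ R\'enyi data-processing inequality [Zhang, 2020] lifts to an
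operator inequality for every positive trace-preserving map, in the whole of its
parameter range. Third, we solve Horn's problem for geometric means: for the Karcher
mean, and for every monotone congruence-invariant mean obeying the determinant
identity, the multiplicative Horn inequalities describe exactly which spectra occur,
over both $\bR$ and $\bC$. We also prove a conjecture on Kubo--Ando means with
geometrically convex representing function [Bourin and Hiai, 2014], together with
its converse.
\end{abstract}

\section{Introduction}

A quantum channel cannot make two states easier to distinguish. For the
$\alpha$-$z$ R\'enyi divergences \cite{AD}, this data-processing inequality is a
statement about the trace of
\begin{equation}\label{eq:T}
T_{p,q}(X,Y):=\bigl(Y^{q/2}X^pY^{q/2}\bigr)^{1/(p+q)},\qquad
p=\frac{\alpha}{z},\quad q=\frac{1-\alpha}{z}.
\end{equation}
Zhang \cite{Zhang} determined the parameters for which it holds, and Kato \cite{Kato}
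and Hiai--Jen\v{c}ov\'a \cite{HJ} extended it to positive maps. One may ask what
happens to the whole spectrum of \eqref{eq:T}. Operator means raise a similar
question. Log-majorizations restrict the spectrum of a mean in terms of the spectra
of its arguments \cite{AH,BH}, but they do not say which spectra occur.

For sums of Hermitian matrices the answer is given by the Horn inequalities
\cite{Fulton1,Klyachko1,KT}. Fulton \cite{Fulton2} showed that the same inequalities
govern the relation $C\le\sum_tU_tA_tU_t^*$ with unitary $U_t$. Such unitary-orbit
inequalities go back to Thompson \cite{Thompson}; see \cite{BL,BZ} for surveys and
\cite{AL} for a recent use of Fulton's theorem. Zhou \cite{Zhou} found a general way
to produce them: if a suitable scalar function of compressions, called a scalarizer,
is convex on every subspace, then all Horn inequalities follow. This gave
\begin{equation}\label{eq:zhou}
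F\Bigl(\sum_t\alpha_tz_t\Bigr)\le\sum_t\alpha_tU_tF(z_t)U_t^*
\end{equation}
for convex functions of one matrix, and \eqref{eq:zhou} or its reverse for a
two-variable power family containing \eqref{eq:T}. It also gave multiplicative Horn
inequalities for geodesic means. The additive results concern a single operation,
the convex combination. The multiplicative ones are necessary conditions only.

Our main result removes the first restriction, and its proof also supplies the
missing converse for geometric means. A \emph{scaling} of a positive map $\cN$ is a
map $X\mapsto g_1\cN(g_2Xg_2^*)g_1^*$ with $g_1,g_2$ invertible. Let $\Sc(\cN)$ be
the closure of the set of trace-preserving scalings. For a convex combination these
are exactly the maps $(A_t)\mapsto\sum_t\alpha_tU_tA_tU_t^*$ in \eqref{eq:zhou}.
Theorem~\ref{thm:lifting} says that $\cS(A)\le C$ for some $\cS\in\Sc(\cN)$ if and
only if a Hall-type inequality holds between scalarizers of $A$ and $C$, and
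likewise for $\cS(A)\ge C$. For the three families of \cite{Zhou} we obtain the
following.
\begin{enumerate}
\item For every convex $f$ and every conditional expectation $E$, such as a
normalized partial trace, $f(EX)\le E(Uf(X)U^*)$ for some unitary $U$
(Theorem~\ref{thm:jensen}).
\item For every positive trace-preserving $\cN$ and every $(\alpha,z)$ in the
data-processing range, some $\cS\in\Sc(\cN)$ satisfies
\[
T_{p,q}(\cN X,\cN Y)\le\cS\bigl(T_{p,q}(X,Y)\bigr)
\]
if $\alpha>1$, and the reverse inequality if $\alpha<1$ (Theorem~\ref{thm:dpi}). The
range is optimal, and the scaling cannot be replaced by unitary rotations. The same
argument extends \cite[Theorem 18]{Zhou} to partial traces (Theorem~\ref{thm:power}).
\item For a geometric mean $G$ with weights $w_t$, and $X_t$ of prescribed spectra,
the spectra of $\log G(X_1,\dots,X_n)$ are \emph{exactly} those of
$\sum_tw_tU_t(\log X_t)U_t^*$ (Theorem~\ref{thm:hornmean}). For Kubo--Ando means we
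sharpen the inequalities of \cite{Zhou} and prove the conjecture of Bourin and Hiai
\cite[Remark 3.8]{BH} (Theorem~\ref{thm:BH}).
\end{enumerate}

Several earlier ideas enter. For completely positive maps and $\tr A=\tr C$, the
criterion of Theorem~\ref{thm:lifting} is essentially Franks's theorem on operator
scaling with specified marginals \cite{Franks}, which builds on Gurvits
\cite{Gurvits}. Fixed-point methods for scaling appear in \cite{Friedland,GP}. Our
flag maps are an order-theoretic version of the maps with which Kapovich, Leeb and
Millson \cite{KLM} construct polygons in symmetric spaces. Because we use only order
and homogeneity, the method applies to merely positive maps and to nonlinear means.
For the unweighted mean $X\#Y$, the Riccati equation makes
Theorem~\ref{thm:hornmean} equivalent to the theorem on singular values of products
\cite{AMW,Klyachko2}, and one inclusion was observed by Kim and Lim \cite{KL}. For
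the Karcher mean that inclusion is \cite[Corollary 24]{Zhou}. To our knowledge the
reverse inclusion is new for unequal weights and for three or more variables.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:lifting} proves the lifting principle. Section~\ref{sec:additive}
treats convex functions and the power family, and Section~\ref{sec:means} treats
operator means.

\section{Preliminaries}\label{sec:prelim}

Write $\bM_d$ for the $d\times d$ matrices and $\bP_d$ for the positive definite
ones. An \emph{algebra} is a finite direct sum $\cA=\bigoplus_t\bM_{m_t}$ with a
trace $\tr$ that is a sum of the block traces with positive weights. A
\emph{subspace} of $\cA$ is the range $L$ of a projection $\Pi_L\in\cA$. Put
$X_L:=\Pi_LX\Pi_L$ and $\cA_L:=\Pi_L\cA\Pi_L$. Inverses, determinants and functions
of elements of $\cA_L$ are taken in $\cA_L$. Recall that $X\le UYU^*$ for some
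unitary $U\in\cA$ if and only if, in every block and for every $s$, $X$ has at most
as many eigenvalues above $s$ as $Y$.

For $P\ge0$ and a subspace $F$, the \emph{shorted operator} $S_F(P)$ is the largest
$Z$ with $0\le Z\le P$ and $\ran Z\subset F$ \cite{AT}. Explicitly,
\begin{equation}\label{eq:short}
S_F(P)=P^{1/2}\Pi_WP^{1/2},\qquad W=P^{-1/2}(F\cap\ran P),
\end{equation}
and $S_F(P)=((P^{-1})_F)^{-1}$ when $P>0$.

Scalars are complex. However, Section~\ref{sec:lifting}, Lemma~\ref{lem:restrict} and
Theorem~\ref{thm:hornmean} hold with the same proofs over $\bR$, with maps acting on
symmetric matrices and with orthogonal matrices as unitaries.

\subsection{Horn inequalities}

For $I=\{i_1<\dots<i_r\}\subset[d]$ let $I^\vee:=\{d+1-i:i\in I\}$ and
$\lambda^\up_I(X):=(\lambda^\up_{i_1}(X),\dots,\lambda^\up_{i_r}(X))$, and define
$\lambda^\dn_I$ likewise. For a complete flag $E_\bullet$ in $\bC^d$, let
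$\Omega_I(E_\bullet)$ consist of the $r$-dimensional $L$ with
$\dim(L\cap E_{i_l})\ge l$ for all $l$. As in \cite{Zhou}, $(I_1,\dots,I_n;K)$ is a
\emph{Horn tuple} of rank $r$ if
$\Omega_{I_1^\vee},\dots,\Omega_{I_n^\vee},\Omega_K$ have a common point however
their $n+1$ flags are chosen.

\begin{thm}[\cite{Fulton1,Klyachko1}]\label{thm:horn}
Let $a^{(1)},\dots,a^{(n)},c\in\bR^d$ be nonincreasing and $w_t>0$. There are
Hermitian $H_t$ with $\lambda^\dn(H_t)=a^{(t)}$ and $\lambda^\dn(\sum_tw_tH_t)=c$ if
and only if
\begin{equation}\label{eq:horn}
\sum_{k\in K}c_k\le\sum_tw_t\sum_{i\in I_t}a^{(t)}_i
\quad\text{for all Horn tuples, with equality at rank }d.
\end{equation}
The same holds for real symmetric $H_t$.
\end{thm}

Taking eigenflags and applying the Courant--Fischer principle gives the following
form of the Hersch--Zwahlen lemma. Inequalities between vectors are entrywise.

\begin{lem}[{\cite[Theorem 11]{Zhou}}]\label{lem:HZ}
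For a Horn tuple of rank $r$ and Hermitian $H_1,\dots,H_n,H\in\bM_d$, there is an
$r$-dimensional $L$ with $\lambda^\up((H_t)_L)\ge\lambda^\up_{I_t}(H_t)$ for all $t$
and $\lambda^\up(H_L)\le\lambda^\up_K(H)$.
\end{lem}

\subsection{Positive maps and their scalings}

Let $\cN:\cA\to\cB$ be a positive linear map, and let $\cN^\dagger$ be its adjoint
for the two traces. We always assume $\cN(\one)>0$ and $\cN^\dagger(\one)>0$, which
can be arranged by compressing the algebras. For a subspace $R$ put
\[
\cN[R]:=\ran\cN(\Pi_R).
\]
This is the range of $\cN(X)$ for every $X\ge0$ with range $R$. Scalings are taken
with $g_1\in\cB$ and $g_2\in\cA$. The set $\Sc(\cN)$ is compact and consists of
positive trace-preserving maps.

A \emph{conditional expectation} is a unital positive $\cB$-bimodule map $E$ from
$\cA$ onto a unital $*$-subalgebra $\cB$. Its scalings are the maps
$X\mapsto E(gXg^*)$. If $E$ preserves the trace of $\cA$, such a scaling does so
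exactly when $g^*g=\one$. In that case
\begin{equation}\label{eq:ScE}
\Sc(E)=\{X\mapsto E(UXU^*):U\in\cA\text{ unitary}\}.
\end{equation}
The basic example is the \emph{averaging map} $E(\bigoplus_tX_t)=\sum_t\alpha_tX_t$,
where the blocks of $\cA=\bM_d^{\oplus n}$ carry weights $\alpha_t>0$ summing to $1$
and $\cB=\bM_d$ is embedded diagonally.

\subsection{Analytic inputs for the power family}

For $A,H\ge0$ and $p>0$ put
\[
Q_p(A,H):=\tr(H^{1/2}AH^{1/2})^{1/p}.
\]
This depends only on the eigenvalues of $AH$ in each block. It is symmetric,
continuous and nondecreasing in each argument, and $Q_p(A,H)=Q_p(A_L,H)$ when
$H\in\cA_L$.

\begin{lem}[{\cite[Theorem 3.3]{Zhang}; see also \cite[Theorem 2.1]{HJ}}]
\label{lem:var}
For $A,B>0$ and $p,q>0$,
\begin{align}
(p+q)\,Q_{p+q}(A,B)&=\min_{H>0}\{p\,Q_p(A,H)+q\,Q_q(B,H^{-1})\},\label{eq:min}\\
(p-q)\,Q_{p-q}(A,B^{-1})&=\max_{H\ge0}\{p\,Q_p(A,H)-q\,Q_q(B,H)\}
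\qquad(p>q).\label{eq:max}
\end{align}
\end{lem}

\begin{lem}[{\cite[Lemma 3.2]{HJ}}]\label{lem:HJ}
Let $\cN$ be positive and trace preserving, $X>0$ and $H\ge0$. Then
$Q_p(X^p,\cN^\dagger H)\le Q_p((\cN X)^p,H)$ for $0<p\le1$, and the reverse
inequality holds for $1\le p\le2$.
\end{lem}

\begin{lem}\label{lem:epstein}
Let $\Phi$ be a positive map with $\Phi(\one)>0$. On positive definite $X$, the
function $\tr\Phi(X^p)^{1/p}$ is concave for $0<|p|\le1$
\cite[Corollary 4.5]{Hiai} and convex for $1\le p\le2$ \cite[Lemma 7]{Zhou}.
\end{lem}

Lemma~\ref{lem:epstein} passes from full matrix algebras to direct sums by composing
with the block-diagonal pinching and summing over output blocks. We also use Choi's
inequality $\Lambda(H)^{-1}\le\Lambda(H^{-1})$ for unital positive $\Lambda$ and
$H>0$ \cite{Choi}.

\subsection{Operator means and geometric means}

\begin{defn}\label{def:mean}
An \emph{operator mean} is a map $\sigma:\bP_d^n\to\bP_d$ that is nondecreasing in
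each variable and satisfies $\sigma(\one,\dots,\one)=\one$ and
\[
\sigma(gX_1g^*,\dots,gX_ng^*)=g\,\sigma(X_1,\dots,X_n)\,g^*
\qquad\text{for invertible }g.
\]
It is a \emph{geometric mean} with weights $w_t>0$, $\sum_tw_t=1$, if moreover
$\det\sigma(X_1,\dots,X_n)=\prod_t(\det X_t)^{w_t}$.
\end{defn}

A Kubo--Ando mean \cite{KA} is the operator mean
$X\sigma Y=X^{1/2}f(X^{-1/2}YX^{-1/2})X^{1/2}$, where the \emph{representing
function} $f>0$ is operator monotone on $(0,\infty)$ and $f(1)=1$. Geometric means
include $X\#_tY$ (the case $f(x)=x^t$, $0<t<1$), the means of Ando--Li--Mathias
\cite{ALM} and Bini--Meini--Poloni \cite{BMP}, and the weighted Karcher mean $G_w$,
whose monotonicity is due to Lawson and Lim \cite{LL}. The \emph{geodesic means}
$\sigma_\nu=\int G_w\,d\nu(w)$ of \cite{BH}, with $\nu$ a probability measure on the
simplex, are operator means.

\section{Abstract framework for lifting}\label{sec:lifting}

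\subsection{Flag maps and a Perron--Frobenius alternative}

Call a map $\Gamma$ between the positive semidefinite cones of two algebras
\emph{admissible} if it is order preserving, $\Gamma(cP)=c\Gamma(P)$ for $c>0$, and
$P_k\dn P$ implies $\Gamma(P_k)\dn\Gamma(P)$. Sums and compositions of admissible
maps are admissible.

An order-preserving homogeneous map defined on positive definite elements has the
admissible extension $\Gamma(P):=\lim_{\delta\dn0}\Gamma(P+\delta\one)$. Indeed, for
$P>0$ we have $P\le P+\delta\one\le(1+\delta\|P^{-1}\|)P$, so the old values are
kept. If $P_k\dn P$, then $P\le P_k\le P+\delta\one$ for large $k$, which gives the
continuity. We use this extension without further comment.

\begin{lem}[Flag maps]\label{lem:flag}
Let $A>0$, let $F_s$ be its spectral subspace for $(s,\infty)$, and put
\[
\phi_A(P):=\int_0^\infty S_{F_s}(P)\,ds.
\]
Then $\phi_A$ is admissible. If $P\ge0$ has range $L$, then
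$\phi_A(P)=P^{1/2}A\langle P\rangle P^{1/2}$ for a positive definite element
$A\langle P\rangle$ of $\cA_L$. In particular $\phi_A(P)$ has range $L$. Moreover:\\
(1) If $P>0$, then $A\langle P\rangle=UAU^*$ for a unitary $U\in\cA$.\\
(2) If $A=h(Z)$, with $Z\in\cA$ Hermitian and $h$ nondecreasing on an interval
containing its spectrum, then $A\langle P\rangle\le Uh(Z_L)U^*$ for a unitary
$U\in\cA_L$.\\
(3) If $P,N>0$ and $\phi_{A^{-1}}(N)\le\kappa P$, then
$P^{-1/2}NP^{-1/2}\le\kappa UAU^*$ for a unitary $U\in\cA$.
\end{lem}

\begin{proof}
By its maximality property, $S_F$ is order preserving and homogeneous. If $P_k\dn P$,
the limit of $S_F(P_k)$ lies between $S_F(P)$ and $P$ and has range in $F$, so it
equals $S_F(P)$. The integral is a finite positive combination of such maps, hence
admissible.

For the rest we may work in one block. By \eqref{eq:short} we can take
\[
A\langle P\rangle=\int_0^\infty\Pi_{W_s}\,ds,\qquad W_s=P^{-1/2}(F_s\cap L).
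\]
The $W_s$ decrease, are right continuous in $s$, and equal $L$ for small $s$. So
$A\langle P\rangle$ is positive definite on $L$ and has exactly $\dim(F_s\cap L)$
eigenvalues above $s$. This proves (1).

For (2), suppose $F_s\ne0$ and let $x$ be the least eigenvalue of $Z$ with $h(x)>s$.
Then $\langle Zv,v\rangle\ge x\|v\|^2$ on $F_s\cap L$. By the Courant--Fischer
principle, $Z_L$ has at least $\dim(F_s\cap L)$ eigenvalues $\ge x$. Hence $h(Z_L)$
has at least that many eigenvalues above $s$.

In (3), part (1) gives $N^{1/2}VA^{-1}V^*N^{1/2}\le\kappa P$ with $V$ unitary.
Inverting, $N^{1/2}P^{-1}N^{1/2}\le\kappa VAV^*$, and the left side is unitarily
equivalent to $P^{-1/2}NP^{-1/2}$.
\end{proof}

The next lemma is a version of the Collatz--Wielandt principle of nonlinear
Perron--Frobenius theory \cite{LN}. We prove it because admissible maps need not be
continuous on the boundary of the cone.

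\begin{lem}\label{lem:PF}
Let $\Gamma$ be an admissible self-map of the positive semidefinite cone and let
$\kappa>0$. Then $\Gamma(P)\le\kappa P$ for some $P>0$, or $\Gamma(Q)\ge\kappa Q$ for
some nonzero $Q\ge0$.
\end{lem}

\begin{proof}
Put $P_0=\one$ and $P_{k+1}=\one+\kappa^{-1}\Gamma(P_k)$. This sequence increases, by
induction. Suppose it is bounded, with limit $P\ge\one$. For $0<\theta<1$ and large
$k$ we have $\theta P\le P_k$, so $\theta\Gamma(P)\le\Gamma(P_k)\le\kappa P$. Let
$\theta\to1$.

Otherwise $Q_k:=P_k/\|P_k\|$ converges along a subsequence to some $Q\ne0$. Fix
$\delta>0$. For large $k$ in the subsequence, $P_k\le P_{k+1}$ gives
\[
Q_k\le\|P_k\|^{-1}\one+\kappa^{-1}\Gamma(Q_k)
\le\|P_k\|^{-1}\one+\kappa^{-1}\Gamma(Q+\delta\one).
\]
Let $k\to\infty$ and then $\delta\dn0$.
\end{proof}

\subsection{Lifting principle}

\begin{defn}
A \emph{scalarizer} of a positive definite $A\in\cA$ is a function on subspaces of
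the form $\Theta(L)=\tr h(Z_{ML})$, where $M\in\cA$ is invertible and $A=h(Z)$ as in
Lemma~\ref{lem:flag}(2).
\end{defn}

These are the scalarizers that \cite{Zhou} uses for its additive families. Note that
$\Theta(L)>0$ for $L\ne0$.

\begin{thm}[Exact lifting principle]\label{thm:lifting}
Let $\cN:\cA\to\cB$ be a positive map, and let $A\in\cA$ and $C\in\cB$ be positive
definite.\\
(1) There is $\cS\in\Sc(\cN)$ with $\cS(A)\le C$ if and only if for every $\kappa>1$
there are scalarizers $\Theta$ of $A$ and $\Theta'$ of $C$ with
\begin{equation}\label{eq:hall}
\Theta(R)\le\kappa\,\Theta'(\cN[R])\qquad\text{for all subspaces $R$ of $\cA$}.
\end{equation}
(2) There is $\cS\in\Sc(\cN)$ with $\cS(A)\ge C$ if and only if for every $\kappa>1$
there are scalarizers $\Theta$ of $A$ and $\Theta'$ of $C$ with
\[
\Theta'(L)\le\kappa\,\Theta(\cN^\dagger[L])\qquad\text{for all subspaces $L$ of $\cB$}.
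\]
\end{thm}

\begin{proof}
(1) The scaling $\cN'(X)=g_1\cN(g_2Xg_2^*)g_1^*$ has $\cN'[R]=g_1\cN[g_2R]$. The
factors $g_1,g_2$ can be absorbed in the matrices $M$ of the scalarizers. So both
conditions in (1) are unchanged when $\cN$ is replaced by a scaling.

\emph{Necessity.} Given $\kappa>1$, choose a trace-preserving scaling $\cS$ with
$\cS(A)\le\kappa C$. Let $L=\cS[R]$. The positive element
$\one-\cS^\dagger(\Pi_L)\le\one$ has zero trace against $\Pi_R$, so
$\cS^\dagger(\Pi_L)\ge\Pi_R$. Hence
\[
\tr A_R\le\tr\bigl(A\,\cS^\dagger(\Pi_L)\bigr)=\tr\cS(A)_L\le\kappa\tr C_L,
\]
which is \eqref{eq:hall} for $\cS$.

\emph{Sufficiency.} Fix $\kappa>1$. After scaling $\cN$ we may assume
$\Theta(R)=\tr h(Z_R)$ and $\Theta'(L)=\tr h'(Z'_L)$. Put
$J(P):=\cN^\dagger(P^{-1})^{-1}$ for $P>0$, and consider the admissible map
\[
\Gamma:=\phi_{C^{-1}}\circ\cN\circ\phi_A\circ J
\]
on the cone of $\cB$. We show that no nonzero $Q\ge0$ satisfies
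$\Gamma(Q)\ge\kappa^2Q$.

Suppose that $Q$ does. Put $L=\ran Q$, $D=J(Q)$, $R=\ran D$ and $N=\cN(\phi_A(D))$.
Then $\ran N=\cN[R]$, and this contains $L$ because $\phi_{C^{-1}}(N)\ge\kappa^2Q$.
For $\delta>0$, the inequality $D\le J(Q+\delta\one)$ gives
$D^{1/2}\cN^\dagger((Q+\delta\one)^{-1})D^{1/2}\le\one$. With
Lemma~\ref{lem:flag}(2) we obtain
\[
\tr\bigl((Q+\delta\one)^{-1}N\bigr)
=\tr\bigl(D^{1/2}\cN^\dagger((Q+\delta\one)^{-1})D^{1/2}A\langle D\rangle\bigr)
\le\tr A\langle D\rangle\le\Theta(R).
\]
The left side stays bounded as $\delta\dn0$, which forces $\ran N\subset L$. Thus
$\cN[R]=L$ and $\tr(Q^{-1}N)\le\Theta(R)$.

Now invert $N^{1/2}C^{-1}\langle N\rangle N^{1/2}\ge\kappa^2Q$ in $\cB_L$, and apply
Lemma~\ref{lem:flag}(2) to $C^{-1}=\tilde h(-Z')$, where $\tilde h(x)=1/h'(-x)$.
This gives
\[
\tr(Q^{-1}N)\ge\kappa^2\tr\bigl(C^{-1}\langle N\rangle\bigr)^{-1}
\ge\kappa^2\tr h'(Z'_L)=\kappa^2\,\Theta'(L).
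\]
So $\Theta(R)\ge\kappa^2\Theta'(\cN[R])>0$, contrary to \eqref{eq:hall}.

By Lemma~\ref{lem:PF} there is $P>0$ with $\Gamma(P)\le\kappa^2P$. Let $D=J(P)$,
write $A\langle D\rangle=UAU^*$, and define the scaling
\[
\cS_0(X):=P^{-1/2}\,\cN(D^{1/2}UXU^*D^{1/2})\,P^{-1/2}.
\]
It preserves the trace, since
$\cS_0^\dagger(\one)=U^*D^{1/2}\cN^\dagger(P^{-1})D^{1/2}U=\one$. By
Lemma~\ref{lem:flag}(3), $V^*\cS_0(A)V\le\kappa^2C$ for a unitary $V\in\cB$. Let
$\kappa\dn1$ and use the compactness of $\Sc(\cN)$.

(2) Let $\cS$ be a trace-preserving scaling of $\cN$ and $C_0=\cS(A)$. The Petz map
\[
\cR(Y):=A^{1/2}\cS^\dagger(C_0^{-1/2}YC_0^{-1/2})A^{1/2}
\]
is a trace-preserving scaling of $\cN^\dagger$ with $\cR(C_0)=A$. So
$C\le\kappa\cS(A)$ implies $\cR(C)\le\kappa A$. Conversely, from a trace-preserving
scaling $\cR$ of $\cN^\dagger$ with $\cR(C)\le\kappa A$, the same construction gives
$\cS$ with $C=\cS(\cR(C))\le\kappa\cS(A)$. Letting $\kappa\dn1$, we see that (2) is
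statement (1) for $\cN^\dagger$.
\end{proof}

\begin{rem}
For the averaging map, $E^\dagger[L]=L\oplus\dots\oplus L$. By \eqref{eq:ScE}, part
(2) then says that $\Theta'(L)\le\sum_t\alpha_t\Theta_t(L)$ for all $L$ implies
$C\le\sum_t\alpha_tU_tA_tU_t^*$. Up to a sign and an additive constant, this is the
lifting to unitary orbits that \cite[Proposition 14]{Zhou} yields in combination
with Fulton's theorem. The proof above uses neither.
\end{rem}

\section{Additive families}\label{sec:additive}

\subsection{Convex function family}

For this family the unitary can be found directly. We split $f$ into monotone parts
as in \cite{Zhou}, and replace the appeal to Horn inequalities by an eigenvalue
count. The case of the averaging map contains \cite[Theorem 17]{Zhou}.

\begin{thm}\label{thm:jensen}
Let $E:\cA\to\cB$ be a conditional expectation, $X\in\cA$ Hermitian, and $f$ convex
on an interval containing the spectrum of $X$. Then there is a unitary $U\in\cA$ with
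\[
f(EX)\le E\bigl(Uf(X)U^*\bigr).
\]
\end{thm}

\begin{proof}
Replace $f$ by its piecewise linear interpolant at the eigenvalues of $X$ and $EX$,
and subtract a constant so that $\min f=f(x_0)=0$. Then $f=f_++f_-$, where
$f_+=f1_{(x_0,\infty)}$ and $f_-=f1_{(-\infty,x_0]}$ are convex and monotone.

For a unital positive map $\Phi$ and a monotone convex $g$, one has
$g(\Phi(X))\le V\Phi(g(X))V^*$ with $V$ unitary \cite[Theorem 2.1]{BL}. Applying this
in each block of $\cB$ gives unitaries $V_\pm\in\cB$ with
$f_\pm(EX)\le V_\pm E(f_\pm(X))V_\pm^*$. Let $P_+,P_-\in\cB$ be the spectral
projections of $EX$ for $(x_0,\infty)$ and $(-\infty,x_0]$. Compressing by $P_\pm$
and adding, we get
\[
f(EX)\le E(W_++W_-),\qquad W_\pm:=P_\pm V_\pm f_\pm(X)V_\pm^*P_\pm .
\]
Let $n_s$ count the eigenvalues above $s\ge0$ in a fixed block of $\cA$. Since
$W_+W_-=0$ and $f_+f_-=0$,
\[
n_s(W_++W_-)=n_s(W_+)+n_s(W_-)\le n_s(f_+(X))+n_s(f_-(X))=n_s(f(X)).
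\]
Hence $W_++W_-\le Uf(X)U^*$ for a unitary $U\in\cA$.
\end{proof}

\subsection{Two-variable positive power family}

We first show that trace inequalities for two separate factors always lift to an
operator inequality for their product. Fix a positive trace-preserving
$\cN:\cA\to\cB$ and put $\Lambda=\cN^\dagger$. For positive definite $A\in\cA$ and
$A'\in\cB$, write
\[
A\preceq_pA'\quad\text{if}\quad Q_p(A,\Lambda H)\le Q_p(A',H)\text{ for all }H\ge0,
\]
and write $A\succeq_pA'$ if the reverse inequality holds for all $H\ge0$.

\begin{prop}[Product rule]\label{prop:product}
Let $p,q>0$ and $B\preceq_qB'$.\\
(1) If $A\preceq_pA'$, then for some $\cS\in\Sc(\cN)$,
\[
\cS\bigl((B^{1/2}AB^{1/2})^{1/(p+q)}\bigr)\le(B'^{1/2}A'B'^{1/2})^{1/(p+q)}.
\]
(2) If $A\succeq_pA'$ and $p>q$, then for some $\cS\in\Sc(\cN)$,
\[
\cS\bigl((B^{-1/2}AB^{-1/2})^{1/(p-q)}\bigr)\ge(B'^{-1/2}A'B'^{-1/2})^{1/(p-q)}.
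\]
\end{prop}

\begin{proof}
The partial isometry $B^{1/2}(B_R)^{-1/2}$ maps $R$ onto $B^{1/2}R$. It identifies
the compression of $B^{-1/2}AB^{-1/2}$ to $B^{1/2}R$ with
$(B_R)^{-1/2}A_R(B_R)^{-1/2}$. So for $r>0$,
\begin{equation}\label{eq:pencil}
R\mapsto Q_r\bigl(A_R,(B_R)^{-1}\bigr)\quad\text{is a scalarizer of}\quad
(B^{-1/2}AB^{-1/2})^{1/r}.
\end{equation}

(1) Using \eqref{eq:pencil} with $B^{-1}$ and $B'^{-1}$, take
\[
\Theta(R)=Q_{p+q}(A_R,S_R(B)),\qquad\Theta'(L)=Q_{p+q}(A'_L,S_L(B')).
\]
Let $R\ne0$ and $L=\cN[R]$. By \eqref{eq:min} in $\cB_L$, there is a positive definite
$H\in\cB_L$ with
\[
(p+q)\Theta'(L)=p\,Q_p(A',H)+q\,Q_q(S_L(B'),H^{-1}).
\]
Put $W=B'^{-1}S_L(B')$ and $K=WH^{-1}W^*$. From $\Pi_LW=\Pi_L$ and $W^*B'W=S_L(B')$
we get
\[
K_L=H^{-1},\qquad Q_q(B',K)=Q_q(S_L(B'),H^{-1}).
\]
Since $\cN(\cA_R)\subset\cB_L$, the compression $D:=(\Lambda K)_R$ depends only on
$K_L$. Thus $D=\Lambda(H_\delta^{-1})_R$ for $H_\delta=H+\delta(\one-\Pi_L)$ and any
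$\delta>0$. In particular $D$ is invertible in $\cA_R$, and Choi's inequality gives
\[
D^{-1}=S_R\bigl(\Lambda(H_\delta^{-1})^{-1}\bigr)
\le\Lambda(H_\delta^{-1})^{-1}\le\Lambda(H_\delta).
\]
So $D^{-1}\le\Lambda H$. Using the hypotheses, then $B\ge S_R(B)$, and finally
\eqref{eq:min} in $\cA_R$,
\begin{align*}
(p+q)\Theta'(L)&\ge p\,Q_p(A,\Lambda H)+q\,Q_q(B,\Lambda K)\\
&\ge p\,Q_p(A_R,D^{-1})+q\,Q_q(S_R(B),D)\ge(p+q)\Theta(R).
\end{align*}
Theorem~\ref{thm:lifting}(1) applies.

(2) Take $\Theta,\Theta'$ from \eqref{eq:pencil} with $r=p-q$. Given $L\ne0$, let
$R=\Lambda[L]$, and let $H\in\cB_L$ attain the maximum in \eqref{eq:max} for
$A'_L,B'_L$. Then $\Lambda H\in\cA_R$, so
\begin{align*}
(p-q)\Theta'(L)&=p\,Q_p(A',H)-q\,Q_q(B',H)\\
&\le p\,Q_p(A_R,\Lambda H)-q\,Q_q(B_R,\Lambda H)\le(p-q)\Theta(R).
\end{align*}
Theorem~\ref{thm:lifting}(2) applies.
\end{proof}

\begin{thm}[Matrix-valued data processing]\label{thm:dpi}
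Let $\cN$ be positive and trace preserving, and let $X,Y>0$.\\
(1) If $0<p,q\le1$, then $T_{p,q}(\cN X,\cN Y)\ge\cS(T_{p,q}(X,Y))$ for some
$\cS\in\Sc(\cN)$.\\
(2) If $1\le p\le2$, $-1\le q<0$ and $p+q>0$, then
$T_{p,q}(\cN X,\cN Y)\le\cS(T_{p,q}(X,Y))$ for some $\cS\in\Sc(\cN)$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:product} with exponents $p$ and $|q|$ to $A=X^p$,
$A'=(\cN X)^p$, $B=Y^{|q|}$ and $B'=(\cN Y)^{|q|}$. Its hypotheses hold by
Lemma~\ref{lem:HJ}.
\end{proof}

In terms of $\alpha,z>0$, the two ranges are $\alpha<1$,
$z\ge\max\{\alpha,1-\alpha\}$ and $\alpha>1$,
$\max\{\alpha/2,\alpha-1\}\le z\le\alpha$. Taking traces gives the scalar
data-processing inequality, which fails for every other pair with $\alpha\ne1$
\cite{Zhang}. So the ranges cannot be enlarged.

The gain over the trace inequality depends on $\cN$. If $\cN$ is a channel between
full matrix algebras with $k$ Kraus operators, then so is $\cS$. Part (2) then bounds,
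for instance, the sum of the $r$ largest output eigenvalues by the sum of the $kr$
largest input eigenvalues. If $\cN$ sends every nonzero $X\ge0$ to an invertible
matrix, then Theorem~\ref{thm:lifting} shows that the statement is equivalent to the
trace inequality.

The product rule also handles positive maps inside the power function. Let $\cD$ be
either $\bC^n$ with a faithful state $\tau(x)=\sum_t\alpha_tx_t$, or $\bM_m$ with its
normalized trace $\tau$. Put $E=\id\otimes\tau$. Let $\Phi:\bM_{d_1}\to\bM_d$ and
$\Psi:\bM_{d_2}\to\bM_d$ satisfy $\Phi(\one),\Psi(\one)>0$, and assume that
$\tilde\Phi=\Phi\otimes\id_\cD$ and $\tilde\Psi=\Psi\otimes\id_\cD$ are positive.
Define
\[
T(X,Y):=\bigl(\Psi(Y^q)^{1/2}\Phi(X^p)\Psi(Y^q)^{1/2}\bigr)^{1/(p+q)},
\]
and define $\tilde T$ in the same way from $\tilde\Phi,\tilde\Psi$.

\begin{thm}\label{thm:power}
Let $X\in\bM_{d_1}\otimes\cD$ and $Y\in\bM_{d_2}\otimes\cD$ be positive definite, and
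let $f$ be nondecreasing on $(0,\infty)$.\\
(1) If $0<p,q\le1$ or $-1\le p,q<0$, and $f$ is concave, then there is a unitary
$U\in\bM_d\otimes\cD$ with
\[
f\bigl(T(EX,EY)\bigr)\ge E\bigl(Uf(\tilde T(X,Y))U^*\bigr).
\]
(2) If $1\le p\le2$, $-1\le q<0$, $p+q>0$ and $f$ is convex, then the reverse
inequality holds for some $U$.
\end{thm}

\begin{proof}
Let $\epsilon=\pm1$ be the sign of $p$, and put $A=\tilde\Phi(X^p)^\epsilon$ and
$A'=\Phi((EX)^p)^\epsilon$. For $H>0$ and $K=H^{\epsilon/2}\otimes\one$, let
\[
F(X):=Q_{|p|}(A,H\otimes\one)=\tr\bigl(K\tilde\Phi(X^p)K\bigr)^{1/p}.
\]
Then $F(EX\otimes\one)=Q_{|p|}(A',H)$. We claim that $F(X)\le F(EX\otimes\one)$ for
$0<|p|\le1$, with the reverse inequality for $1\le p\le2$. For $\cD=\bC^n$ this is
Lemma~\ref{lem:epstein}. For $\cD=\bM_m$, the lemma shows that $F$ is concave,
respectively convex. Moreover $F$ is invariant under conjugation by unitaries
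$\one\otimes V$, and these conjugates of $X$ average to $EX\otimes\one$. This proves
the claim.

Thus, with respect to $\cN=E$, we have $A\preceq_{|p|}A'$ in case (1) and
$A\succeq_pA'$ in case (2). The elements $B,B'$ built in the same way from $\Psi,Y,q$
satisfy $B\preceq_{|q|}B'$. Proposition~\ref{prop:product} and \eqref{eq:ScE} give
the theorem for $f(x)=x$. In case (2), monotonicity of $f$ then gives
$f(T(EX,EY))\le Vf(E(U\tilde T(X,Y)U^*))V^*$ with $V\in\bM_d$ unitary. Apply
Theorem~\ref{thm:jensen} and absorb $V$ by the bimodule property. Case (1) is the
same, with Theorem~\ref{thm:jensen} applied to $-f$.
\end{proof}

The choice $\cD=\bC^n$ and $f(x)=\pm x^{s(p+q)}$ gives all three regions of
\cite[Theorem 18]{Zhou}. The cases $pq=0$ follow by continuity.

\begin{rem}\label{rem:false}
Two natural strengthenings of Theorem~\ref{thm:dpi} fail already for $p=q=1$. The
examples below are singular, but by compactness of the unitary group they survive a
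small positive definite perturbation.

(a) \emph{One cannot require $\cS(Z)=V\cN(UZU^*)V^*$ with $U,V$ unitary.} Let
$\rho_1,\rho_2,\rho_3$ project onto three lines of $\bR^2$ at angles $\pi/3$, and let
$\cN(Z)=\sum_iZ_{ii}\rho_i$ on $\bM_3$. Then $\cN(\one)=\frac32\one$. For
$X=\diag(x,x^{-1},0)$ and $Y=\diag(x^{-1},x,0)$ we have
$T:=T_{1,1}(X,Y)=\diag(1,1,0)$. Since $\cN(\one-UTU^*)$ is a density matrix,
$\cN(UTU^*)\ge\frac12\one$ for all $U$. However, $T':=T_{1,1}(\cN X,\cN Y)$ has
$\det T'=\frac34$ and $\tr T'^2=2+\frac14(x^2+x^{-2})$. Its least eigenvalue therefore
tends to $0$ as $x\to\infty$.

(b) \emph{One unitary cannot serve both partial traces.} Let $X=xx^*$ and $Y=yy^*$,
where $x,y\in\bC^2\otimes\bC^2$ have coefficient matrices $M,N$ with
$M^*N=\diag(2,1)$ and
$NM^*=\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$. Such $M,N$ exist
because these two matrices are similar. Then $T=T_{1,1}(X,Y)$ has rank one and trace
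$3$, so the two partial traces of $UTU^*$ have a common spectrum with sum $3$. For
the two pairs of marginals of $X,Y$, the eigenvalues of $T_{1,1}$ are the singular
values of $M^*N$ and of $NM^*$. Domination by the first list forces the common
spectrum to be $(2,1)$. The smaller entry of the second list is less than $1$.
\end{rem}

\section{Geometric means and multiplicative Horn families}\label{sec:means}

We first show that Definition~\ref{def:mean} already controls how a mean restricts
to subspaces. Operations on a tuple $X=(X_1,\dots,X_n)$ act on each entry.

\begin{lem}\label{lem:restrict}
Let $\sigma$ be an operator mean and $L\ne0$ a subspace. There is an operator mean
$\sigma^L$ on $L$ such that $\sigma(Z\oplus c\one)=\sigma^L(Z)\oplus c\one$ for all
$c>0$ and all positive definite tuples $Z$ on $L$. It satisfies
\begin{equation}\label{eq:restrict}
\sigma(X)_L\le\sigma^L(X_L),\qquad\sigma^L(S_L(X))\le S_L(\sigma(X)).
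\end{equation}
If $\sigma$ is a geometric mean, then so is $\sigma^L$, with the same weights.
\end{lem}

\begin{proof}
Assume $L^\perp\ne0$. The matrix $\sigma(Z\oplus\one)$ is invariant under conjugation
by all unitaries $\one\oplus U$, so it has the form $\sigma^L(Z)\oplus\mu(Z)\one$.
The scalar $\mu$ is nondecreasing in $Z$, and $\mu(cZ)=\mu(Z)$ by congruence
invariance. Since $c^{-1}\one\le Z_t\le c\one$ for large $c$, we get
$\mu(Z)=\mu(\one,\dots,\one)=1$. Congruence by $\one\oplus\sqrt c\,\one$ gives the
stated identity, and $\sigma^L$ inherits each property in Definition~\ref{def:mean}.

Let $\theta>1$. For large $c$ we have $X_t\le\theta(X_t)_L\oplus c\one$, by taking a
Schur complement. The same bound for $X_t^{-1}$ gives
$X_t\ge\theta^{-1}S_L(X_t)\oplus c^{-1}\one$. Hence
\[
\theta^{-1}\sigma^L(S_L(X))\oplus0\le\sigma(X)\le\theta\,\sigma^L(X_L)\oplus c\one,
\]
and \eqref{eq:restrict} follows as $\theta\dn1$.
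\end{proof}

\begin{thm}[Horn's problem for geometric means]\label{thm:hornmean}
Let $G$ be a geometric mean with weights $w_t$ on the real or complex positive
definite $d\times d$ matrices. For nonincreasing $a^{(1)},\dots,a^{(n)},c\in\bR^d$,
the following are equivalent:\\
(1) There are $X_t>0$ with $\lambda^\dn(\log X_t)=a^{(t)}$ and
$\lambda^\dn(\log G(X_1,\dots,X_n))=c$.\\
(2) There are self-adjoint $H_t$, over the same field, with
$\lambda^\dn(H_t)=a^{(t)}$ and $\lambda^\dn(\sum_tw_tH_t)=c$.\\
(3) The Horn conditions \eqref{eq:horn} hold.
\end{thm}

\begin{proof}
(2) and (3) are equivalent by Theorem~\ref{thm:horn}.

(1)$\Rightarrow$(2). By homogeneity we may assume that all $X_t>\one$, and then
$G(X)>\one$. By Lemma~\ref{lem:restrict}, every $L\ne0$ satisfies
\[
\tr\log\bigl(G(X)_L\bigr)\le\log\det G^L(X_L)=\sum_tw_t\tr\log\bigl((X_t)_L\bigr).
\]
This is the hypothesis of Theorem~\ref{thm:lifting}(2) for the averaging map with
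weights $w_t$, with $A=\bigoplus_t\log X_t$, $C=\log G(X)$ and $h=\log$. So
$\log G(X)\le\sum_tw_tU_t(\log X_t)U_t^*$ for some unitaries $U_t$. The two sides
have the same trace, hence are equal.

(2)$\Rightarrow$(1). Put $H=\sum_tw_tH_t$ and consider the admissible map
\[
\Gamma(P):=\phi_{e^{-H}}\Bigl(G\bigl(\phi_{e^{H_1}}(P),\dots,\phi_{e^{H_n}}(P)\bigr)\Bigr).
\]
For self-adjoint $K$ and $Q\ge0$ with range $L\ne0$, Lemma~\ref{lem:flag}(2) with
$h=\exp$ gives
\[
\log\det\phi_{e^K}(Q)\le\log\det Q+\tr K_L,
\]
with determinants taken on $L$. The matrices $Z_t=\phi_{e^{H_t}}(Q)$ all have range
$L$, so $G(Z)=\lim_{\delta\dn0}G(Z\oplus\delta\one)=G^L(Z)\oplus0$. Therefore
$\Gamma(Q)$ has range $L$, and
\begin{align*}
\log\det\Gamma(Q)&\le\sum_tw_t\log\det Z_t-\tr H_L\\
&\le\log\det Q+\sum_tw_t\tr(H_t)_L-\tr H_L=\log\det Q.
\end{align*}
This excludes $\Gamma(Q)\ge\kappa Q$ for every $\kappa>1$. By Lemma~\ref{lem:PF},
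there is $P>0$ with $\Gamma(P)\le\kappa P$.

Put $X_t=P^{-1/2}\phi_{e^{H_t}}(P)P^{-1/2}$. By Lemma~\ref{lem:flag}(1), $X_t$ is
unitarily equivalent to $e^{H_t}$. Congruence invariance gives
$\Gamma(P)=\phi_{e^{-H}}(P^{1/2}G(X)P^{1/2})$, so Lemma~\ref{lem:flag}(3) yields
$G(X)\le\kappa Ue^HU^*$ with $U$ unitary. Being order preserving and homogeneous, $G$
is continuous on positive definite tuples. Letting $\kappa\dn1$ and using
compactness, we find $X_t$ with the same spectra and a unitary $U$ such that
$G(X)\le Ue^HU^*$. Both sides have determinant $e^{\tr H}$, so they are equal.
\end{proof}

\begin{cor}
For $0<t<1$, Theorem~\ref{thm:hornmean} also holds, with weights $(1-t,t)$, for the
spectral geometric mean $X\natural_tY:=C^tXC^t$, where $C>0$ solves $CXC=Y$.
\end{cor}

\begin{proof}
For fixed $X$, the map $Y\mapsto Y':=X^{1/2}C^2X^{1/2}$ is a bijection of $\bP_d$
that preserves spectra, and $X\natural_tY$ has the same spectrum as
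$X^{1/2}C^{2t}X^{1/2}=X\#_tY'$.
\end{proof}

Without the determinant identity, one half of Horn's recursion remains valid.

\begin{prop}[Horn recursion for operator means]\label{prop:recursion}
Let $\sigma$ be an operator mean, $X\in\bP_d^n$, and $(I_1,\dots,I_n;K)$ a Horn tuple
of rank $r$. Each of the following holds for some $r$-dimensional $L$ and some
positive definite tuple $Z$ on $L$:\\
(1) $\lambda^\up(Z_t)=\lambda^\up_{I_t}(X_t)$ for all $t$, and
$\lambda^\up(\sigma^L(Z))\le\lambda^\up_K(\sigma(X))$.\\
(2) $\lambda^\dn(Z_t)=\lambda^\dn_{I_t}(X_t)$ for all $t$, and
$\lambda^\dn(\sigma^L(Z))\ge\lambda^\dn_K(\sigma(X))$.
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:HZ} to $-X_t^{-1}$ and $-\sigma(X)^{-1}$. This gives $L$ with
\[
\lambda^\up(S_L(X_t))\ge\lambda^\up_{I_t}(X_t),\qquad
\lambda^\up(S_L(\sigma(X)))\le\lambda^\up_K(\sigma(X)).
\]
Lower the eigenvalues of $S_L(X_t)$ to obtain $Z_t\le S_L(X_t)$ with the required
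spectrum. Then $\sigma^L(Z)\le S_L(\sigma(X))$ by \eqref{eq:restrict}.

(2) Apply Lemma~\ref{lem:HZ} to $-X_t$ and $-\sigma(X)$, and raise the eigenvalues of
$(X_t)_L$ to obtain $Z_t$. Then $\sigma^L(Z)\ge\sigma(X)_L$ by \eqref{eq:restrict}.
\end{proof}

Kubo--Ando means and geodesic means act blockwise on direct sums, so for them
$\sigma^L$ is the same mean in dimension $r$. Part (1), followed by the Minkowski
inequality
$(\det\sigma_\nu(Z))^{1/r}\ge\int\prod_t(\det Z_t)^{w_t/r}\,d\nu(w)$, recovers
\cite[Theorem 23]{Zhou}. In two variables more is true. Following \cite{BH}, write
$X\prec^{w(\log)}Y$ if $\prod_{j\le r}\lambda_j^\up(X)\ge\prod_{j\le r}\lambda_j^\up(Y)$
for all $r$. Put $X^\dn=\diag\lambda^\dn(X)$ and $X^\up=\diag\lambda^\up(X)$.

\begin{thm}\label{thm:BH}
For a Kubo--Ando mean $\sigma$ with representing function $f$, the following are
equivalent:\\
(1) $f$ is geometrically convex, that is, $\psi(x):=\log f(e^x)$ is convex.\\
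(2) For all $d$, all $X,Y\in\bP_d$ and every Horn tuple $(I,J;K)$ of rank $r$,
\begin{align}
\prod_{k\in K}\lambda_k^\up(X\sigma Y)
&\ge\prod_{l=1}^r\bigl(\lambda^\up_{i_l}(X)\,\sigma\,\lambda^\up_{j_l}(Y)\bigr),
\label{eq:lower}\\
\prod_{k\in K}\lambda_k^\dn(X\sigma Y)
&\le\prod_{l=1}^r\bigl(\lambda^\dn_{i_l}(X)\,\sigma\,\lambda^\dn_{j_{r+1-l}}(Y)\bigr).
\label{eq:upper}
\end{align}
(3) For all positive semidefinite $X,Y$ of equal size,
\[
X^\dn\sigma\,Y^\up\prec^{w(\log)}X\sigma Y\prec^{w(\log)}X^\dn\sigma\,Y^\dn .
\]
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). For $Z,W\in\bP_r$ we have
\[
\log\det(Z\sigma W)=\log\det Z+\sum_j\psi\bigl(\log\lambda_j(Z^{-1}W)\bigr).
\]
By \cite[Corollary III.4.6]{Bhatia},
\[
\log\lambda^\dn(W)-\log\lambda^\dn(Z)\prec\log\lambda(Z^{-1}W)
\prec\log\lambda^\dn(W)-\log\lambda^\up(Z).
\]
Since $\psi$ is convex, it follows that
$\det(Z^\dn\sigma\,W^\dn)\le\det(Z\sigma W)\le\det(Z^\dn\sigma\,W^\up)$. Combine the
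two bounds with the two parts of Proposition~\ref{prop:recursion}.

(2)$\Rightarrow$(3). By continuity from above we may assume $X,Y>0$. The variety
$\Omega_{[r]^\vee}$ is the whole Grassmannian, so $([r],[r];[r])$ is a Horn tuple.
For this tuple \eqref{eq:lower} is the second relation in (3).

Next, $\Omega_I$ and $\Omega_{I^\vee}$ meet in a coordinate subspace when their flags
are opposite. By density and compactness they meet for all pairs of flags. So
$(I,I^\vee;[r]^\vee)$ is a Horn tuple for every $r$-subset $I$, and \eqref{eq:upper}
becomes
\[
\prod_{j\le r}\lambda_j^\up(X\sigma Y)
\le\prod_{i\in I}\bigl(\lambda_i^\dn(X)\,\sigma\,\lambda_i^\up(Y)\bigr).
\]
Minimizing over $I$ gives the first relation.

(3)$\Rightarrow$(1). Take $X=\diag(1,u)$ and $Y=m\diag(u,1)$ with $m,u>0$. The second
relation with $r=2$ gives $f(mu)f(m/u)\ge f(m)^2$. So the continuous function $\psi$
is midpoint convex.
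\end{proof}

\begin{rem}
Bourin and Hiai \cite{BH} asked which means satisfy (3) and conjectured the
implication (1)$\Rightarrow$(3). For the arithmetic mean at rank $d$, part (2) is
Fiedler's inequality \cite{Fiedler}. For a two-variable geodesic mean,
$f(x)=\int x^t\,d\nu(t)$ is geometrically convex, and \cite[Theorem 23]{Zhou} gives
\eqref{eq:lower} with right side
\[
\Bigl(\bigl(\textstyle\prod_{i\in I}\lambda_i^\up(X)\bigr)^{1/r}\,\sigma\,
\bigl(\prod_{j\in J}\lambda_j^\up(Y)\bigr)^{1/r}\Bigr)^r .
\]
By H\"older's inequality, the right side of \eqref{eq:lower} is strictly larger
unless $\nu$ is a point mass or the lists $\lambda_I^\up(X)$ and $\lambda_J^\up(Y)$
are proportional.
\end{rem}

\section{Conclusion}

Inequalities between scalarizers are equivalent to operator inequalities for scalings
of a positive map, and unitary orbits are what these scalings become for a
trace-preserving conditional expectation. This lifts the $\alpha$-$z$ data-processing
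inequality in its whole range, and Remark~\ref{rem:false} shows that two more rigid
forms of the lift are false. Replacing the positive map by a geometric mean in the
same Perron--Frobenius argument shows that the multiplicative Horn inequalities are
sufficient as well as necessary.

We have not determined the set of possible spectra for means that lack the determinant
identity. Proposition~\ref{prop:recursion} and Theorem~\ref{thm:BH} give necessary
conditions for such means, and we leave an exact description open.

\end{document}
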